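\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\No}{\mathbf{No}}
\newcommand{\Mo}{\mathbf{Mo}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof that the surreal numbers\\ form a hyperserial field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

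\begin{abstract}
Bagayoko and van der Hoeven defined a surreal hyperlogarithm
$L_{\omega^\mu}$ for every ordinal $\mu$. They proved that these functions
are bijective and turn $\No$ into a confluent hyperserial field. We give a
simpler proof of this theorem, for the same functions. The hyperserial
skeleton is obtained directly from the Conway bracket and Gonshor's
logarithm, before any hyperlogarithm is extended or inverted. Bijectivity is
proved afterwards.
\end{abstract}

\section{Introduction}

Conway's ordered field $\No$ of surreal numbers~\cite{Con} contains both the
reals and the ordinals. Between any two sets $L<R$ of numbers there lies a
simplest number $\{L\mid R\}$. Functions on $\No$ can therefore be defined by
recursion: one lists inequalities that a value ought to satisfy, and takes
their simplest solution.

Gonshor~\cite{Gon} obtained an exponential and a logarithm in this way.
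Bagayoko, van der Hoeven and Mantova~\cite{BHM} solved the equation
$E_\omega(x+1)=\exp E_\omega x$ on the class
\[ \PP:=\No^{>,\succ}=\{x\in\No : x>\R\}. \]
Bagayoko and van der Hoeven~\cite{BH} then constructed
\emph{hyperexponentials} $E_{\omega^\mu}$ and their inverses, the
\emph{hyperlogarithms} $L_{\omega^\mu}$, for all ordinals $\mu$. Our goal is
a simpler proof of their main theorem.

\subsection{Motivation and background}

Hyperseries enlarge the transseries by transfinite iterates of $\exp$ and
$\log$, in order to describe growth rates beyond all finite towers of
exponentials. Schmeling~\cite{Sch} treated $E_{\omega^\mu}$ and
$L_{\omega^\mu}$ for finite $\mu$. Van den Dries, van der Hoeven and
Kaplan~\cite{DHK} built the field $\LL$ of logarithmic hyperseries, and
Bagayoko, van der Hoeven and Kaplan~\cite{BHK} introduced \emph{hyperserial
fields}, on which $\LL$ acts by composition. The hyperserial structure of
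$\No$ underlies the description of surreal numbers as hyperseries in
$\omega$~\cite{BHnum}.

A confluent hyperserial field is determined by its \emph{skeleton}. For each
$\beta=\omega^\mu$, this records the values of $L_\beta$ on the
\emph{$L_{<\beta}$-atomic} elements, those $\fa$ for which all $L_\gamma\fa$
with $\gamma<\beta$ are infinite monomials. Let $\Mo_\beta$ be the class of
such surreal numbers. In~\cite{BH}, the function $L_1$ is Gonshor's
logarithm, and for $\beta>1$ and $\fa\in\Mo_\beta$ one sets
\begin{equation}\label{def}
L_\beta\fa:=\Bigl\{\R,\ L_\beta\fa'+\frac1{L_{<\beta}\fa'}\ \Bigm|\
L_\beta\fa''-\frac1{L_{<\beta}\fa},\ L_{<\beta}\fa\Bigr\}.
\end{equation}
Here $L_{<\beta}\fa:=\{L_\gamma\fa:\gamma<\beta\}$, and $\fa',\fa''$ range
over the elements of $\Mo_\beta$ that are simpler than $\fa$ and satisfy
$\fa'<\fa<\fa''$.

The proof in~\cite{BH} that this definition works, which is the only one we
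know, is a single large induction. At each stage the earlier hyperlogarithms
are extended to $\PP$ and inverted. The inverses give rise to function
groups, through which $\Mo_\beta$ is recognized as a surreal
substructure~\cite{BHsub}. Completing the stage requires two uniformity
results for~\eqref{def}, the theory of truncated series from~\cite{BHK}, a
second cut equation for $E_\beta$, and comparisons between the generators of
the groups. The induction starts from results of~\cite{BM} and~\cite{ADH} on
log-atomic numbers. None of these ingredients is needed below.

\subsection{General overview and summary of the contributions}

We prove the following result, which is~\cite[Theorem~1.1]{BH}.

\begin{theorem}\label{main}
The recursion \eqref{def} is well defined for all $\beta=\omega^\mu>1$, and
$(\No,(L_{\omega^\mu})_{\mu\in\mathbf{On}})$ is a confluent hyperserial
skeleton. It is the skeleton of exactly one confluent hyperserial field
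$(\No,\circ)$. In this field, every hyperlogarithm
$L_{\omega^\mu}:\PP\to\PP$ is bijective.
\end{theorem}

Sections~\ref{s-basic} and~\ref{s-fields} collect the definitions and the
results that we import. These are classical facts about surreal numbers and
Hahn fields, the rules of calculus in $\LL$, and the general theorem
of~\cite{BHK} that passes from confluent skeletons to fields. As
in~\cite{BH}, that theorem makes the second assertion of Theorem~\ref{main} a
consequence of the first. We invoke it once, when the skeleton is complete.

In section~\ref{s-skeleton} we construct the skeleton. The main
simplification is that the induction uses only the step functions
$\lambda_\beta$ that occur in the definition of confluence, so it does not
depend on any surjectivity statement. A single inclusion between two cuts
(Lemma~\ref{key}) then leads to both confluence and the functional equation.
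It also covers the first stage, where it follows from Gonshor's formula for
the logarithm.

In section~\ref{s-exp} we prove bijectivity, with no recursion for
$E_\beta$. If no value $L_\beta\fa$ were close to $x$, we could find an $\fa$
whose cut~\eqref{def} contains $x$ although $L_\beta\fa$ is not simpler than
$x$, which is absurd. A Taylor expansion turns the approximate solution into
an exact one.

Several ideas are inherited from~\cite[Section~6]{BH}.
Proposition~\ref{cut} condenses the arguments given there for monotonicity
and regularity. It is also their plan to obtain confluence by showing that
hyperlogarithms preserve simplest representatives, and to obtain the
functional equation by comparison with the cut for $y-1$. The numbers
$1/(L_\beta\fb-x)$ in section~\ref{s-exp} are suggested by their cut equation
for $E_\beta$. Lemma~\ref{sat}(a) adapts the use of thin partitions
in~\cite{BHsub}, and local inversion by Taylor series goes back
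to~\cite{Sch,BHK}.

The final section~\ref{s-sym} is not part of the proof. It shows that the
asymmetry between the left and right options in~\eqref{def} cannot be removed
when $\mu$ is a limit ordinal.

\section{Basic notions}\label{s-basic}

\subsection{Surreal numbers}

We view numbers as sign sequences. We write $x\sqsubseteq y$ if $x$ is a
prefix of $y$, and $x\sqsubset y$ if it is a proper one. The sets of prefixes
of $y$ below and above $y$ are $y_L$ and $y_R$. We write $x\preccurlyeq y$ if
$|x|\le n|y|$ for some $n\in\N$, and derive $\prec$ and $\asymp$ as usual. An
inequality involving a class is meant for all of its elements. The following
facts are in~\cite[Chapters~2, 3, 5 and~10]{Gon}; see also the
survey~\cite{MM}.

\begin{description}
\item[N1] The relation $\sqsubseteq$ is well founded, and the prefixes of a
number form a set that it orders linearly. Every non-empty convex class has a
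\emph{simplest} element, which is a prefix of all its elements. For sets
$L<R$, the \emph{cut} $\{x:L<x<R\}$ is non-empty, and its simplest element is
$\{L\mid R\}$. We have $y\sqsubseteq z$ if and only if $y_L<z<y_R$.

\item[N2] We have $x-y=\{x_L-y,\,x-y_R\mid x_R-y,\,x-y_L\}$. In particular,
$x-1=\{x_L-1\mid x_R-1,\,x\}$.

\item[N3] The simplest positive elements of the non-zero $\asymp$-classes are
the \emph{monomials}. They form a group $\Mo$, and Conway's $\omega$-map is an
isomorphism $(\No,+,<,\sqsubseteq)\to(\Mo,\cdot,<,\sqsubseteq)$. The field
$\No$ is the Hahn field $\R[[\Mo]]$ of series whose support is a reverse
well-ordered set. Every truncation (initial part) of a series is a prefix
of~it.

\item[N4] The logarithm is an isomorphism $(\No^{>},\cdot,<)\to(\No,+,<)$. It
extends the real logarithm, and $\log(1+\eps)$ is given by the usual series
for $\eps\prec1$. We have $\log s\prec s^r$ for $s\in\PP$ and real $r>0$, and
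$\log\Mo=\{x:\supp x\succ1\}$. For $\fm\in\Mo$, the number $\log\fm$ equals
\begin{equation}\label{log}
\Bigl\{\log\fm'+n,\ \log\fm''-\Bigl(\frac{\fm''}{\fm}\Bigr)^{1/n}\Bigm|
\log\fm''-n,\ \log\fm'+\Bigl(\frac{\fm}{\fm'}\Bigr)^{1/n}\Bigr\},
\end{equation}
where $n$ ranges over the positive integers, and $\fm'<\fm<\fm''$ over the
monomials that are prefixes of $\fm$.
\end{description}

\subsection{Fixed points}

Let $\mathfrak G$ be a set-sized subgroup of $\Mo$. The infinitesimals of
$\R[[\mathfrak G]]$ form a spherically complete ultrametric space, so the
fixed point theorem of~\cite{PC} gives:

\begin{description}
\item[FP] If $\Phi$ maps this space to itself and
$\Phi\delta_1-\Phi\delta_2\prec\delta_1-\delta_2$ whenever
$\delta_1\ne\delta_2$, then $\Phi$ has a fixed point.
\end{description}

\section{Hyperserial fields}\label{s-fields}

We state the definitions of~\cite{BHK}, in the form recalled
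in~\cite[Section~4]{BH}, for the field $\No$ with its logarithm and its real
powers $s^r=\exp(r\log s)$. The letters $\beta,\rho,\theta$ always denote
ordinal powers $\omega^\mu$. We call $\omega^\mu$ a \emph{limit power} if
$\mu$ is a non-zero limit ordinal. Every other power $\beta>1$ has the form
$\rho\omega$.

\subsection{Hyperserial skeletons}\label{ss-skel}

Consider functions $L_\beta:\Mo_\beta\to\PP$, where $\Mo_1:=\Mo\cap\PP$, the
function $L_1$ is the restriction of $\log$, and
\begin{align*}
\Mo_{\rho\omega}&:=\{\fa: L_\rho^n\fa\in\Mo_\rho\text{ for all }n\in\N\},\\
\Mo_\beta&:=\textstyle\bigcap_{\rho<\beta}\Mo_\rho
\quad\text{for limit powers }\beta.
\end{align*}
For an ordinal $\gamma=\rho_1+\dots+\rho_k$ with $\rho_1\ge\dots\ge\rho_k$,
put $L_\gamma:=L_{\rho_k}\circ\dots\circ L_{\rho_1}$; thus $L_0$ is the
identity. Note that $L_\rho$ maps $\Mo_{\rho\omega}$ into itself. Hence, for
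$\fa\in\Mo_\beta$ and $\gamma<\beta$, each factor $L_{\rho_i}$ of
$L_\gamma\fa$ is applied to an element of $\Mo_{\rho_i\omega}$, and
$L_\gamma\fa$ is an infinite monomial.

The family $(L_\beta)$ is a \emph{hyperserial skeleton} if it satisfies three
groups of axioms. First, $L_1$ is strictly increasing, turns products into
sums, and satisfies $L_1\fm\prec\fm$ and $\supp L_1\fm\succ1$. This holds
by~\textbf{N4}. Second, for $\beta>1$, $\gamma<\beta$ and
$\fa,\fb\in\Mo_\beta$:
\begin{description}
\item[$\mathbf{FE}_\beta$] $L_\beta L_\rho\fa=L_\beta\fa-1$ if
$\beta=\rho\omega$.
\item[$\mathbf A_\beta$] $L_\beta\fa<L_\gamma\fa$.
\item[$\mathbf M_\beta$]
$L_\beta\fa+1/L_\gamma\fa<L_\beta\fb-1/L_\gamma\fb$ if $\fa<\fb$.
\item[$\mathbf R_\beta$] $\supp L_\beta\fa\succ1/L_\gamma\fa$.
\end{description}
Third, $\sum_{\gamma<\beta}r_\gamma L_{\gamma+1}\fa\in L_1\Mo_1$ for all
$\beta\ge1$, all $\fa\in\Mo_\beta$, and all non-zero real families
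$(r_\gamma)$ whose first non-zero term is positive.

If the first two groups of axioms hold for all powers below $\beta$, then
\begin{equation}\label{mono}
L_\gamma\fa\text{ is strictly increasing in }\fa\in\Mo_\beta
\text{ and strictly decreasing in }\gamma<\beta.
\end{equation}
The first claim is clear. For the second, let $\gamma<\tilde\gamma<\beta$.
Cancelling their common leading summands reduces us to the case where
$\gamma$ is less than the leading summand $\rho$ of $\tilde\gamma$, and then
$L_{\tilde\gamma}\fa\le L_\rho\fa<L_\gamma\fa$.

By~\eqref{mono}, the sum in the third axiom exists, is positive, and has
support $\succ1$. So this axiom follows from the others and~\textbf{N4}.

\subsection{Confluence}

One defines relations $\sim_\beta$ on $\PP$ by recursion, starting with
$\asymp$ for $\beta=1$. If each $\sim_\rho$-class contains exactly one
element of $\Mo_\rho$, let $\fd_\rho s$ be this element for the class of $s$,
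and put
\[ \lambda_\rho:=L_\rho\circ\fd_\rho:\PP\to\PP. \]
The recursion continues with
\begin{align*}
s\sim_{\rho\omega}t&\iff\lambda_\rho^ns\asymp\lambda_\rho^nt
\text{ for some }n\in\N,\\
s\sim_\beta t&\iff\lambda_\rho s\asymp\lambda_\rho t
\text{ for some }\rho<\beta,\quad\text{if $\beta$ is a limit power}.
\end{align*}
The skeleton is \emph{confluent} if $\fd_\beta$ exists for every $\beta$.

\subsection{From skeletons to fields}

The field $\LL$ of~\cite{DHK} consists of the Hahn series in formal monomials
$\mathfrak l=\prod_\gamma\ell_\gamma^{r_\gamma}$ with real exponents, ordered
lexicographically. Its derivation commutes with infinite sums and satisfies
$\partial\mathfrak l=\mathfrak l\sum_\gamma r_\gamma
\prod_{\iota\le\gamma}\ell_\iota^{-1}$. Thus
\begin{equation}\label{der}
\partial\ell_\gamma=\prod_{\iota<\gamma}\ell_\iota^{-1},
\qquad \partial f\preccurlyeq f\quad(f\in\LL).
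\end{equation}
Its composition obeys the chain rule. We have
$\ell_1\circ(r\ell_0)=\ell_1+\log r$ for real $r>0$, and
$\ell_\gamma=\ell_{\rho_k}\circ\dots\circ\ell_{\rho_1}$ for $\gamma$ as in
section~\ref{ss-skel}~\cite[Section~1]{DHK}. For $\gamma<\beta$, there is a
unique $\ell_\beta^{\uparrow\gamma}\in\LL$ with
$\ell_\beta^{\uparrow\gamma}\circ\ell_\gamma=\ell_\beta$
\cite[Lemma~5.11]{DHK}.

Given a map $\circ:\LL\times\PP\to\No$, call $\fa$ $L_{<\beta}$-atomic if
$\ell_\gamma\circ\fa\in\Mo_1$ for all $\gamma<\beta$. Then $(\No,\circ)$ is a
\emph{hyperserial field} if, for $f,g\in\LL$ with $g>\R$ and for $s,t\in\PP$:
\begin{description}
\item[HF1] $f\mapsto f\circ s$ is a morphism of ordered $\R$-algebras that
commutes with infinite sums.
\item[HF2] $f\circ(g\circ s)=(f\circ g)\circ s$.
\item[HF3] $f\circ(s+\delta)=\sum_{k\in\N}
\frac{(\partial^kf)\circ s}{k!}\,\delta^k$ for $\delta\prec s$.
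\item[HF4] $s\mapsto\ell_\beta^{\uparrow\gamma}\circ s$ is strictly
increasing for $\gamma<\beta$.
\item[HF5] The powers $\ell_0^r\circ\fm$, for $r>0$ and $\fm\in\Mo_1$, extend
to a structure of ordered real vector space on $\Mo$.
\item[HF6] $\ell_1\circ(st)=\ell_1\circ s+\ell_1\circ t$.
\item[HF7] For $L_{<\beta}$-atomic $\fa$, the support of $\ell_\beta\circ\fa$
is $\succ1$ if $\beta=1$, and is $\succ1/(\ell_\gamma\circ\fa)$ for all
$\gamma<\beta$ if $\beta>1$.
\end{description}
It is \emph{confluent} if, for all $s$ and $\beta$, we have
$\ell_\gamma\circ s\asymp\ell_\gamma\circ\fa$ for some $\gamma<\beta$ and
some $L_{<\beta}$-atomic $\fa$.

\begin{theorem}[{\cite[Theorem~1.1]{BHK}}]\label{ext}
For every confluent hyperserial skeleton $(L_\beta)$, there is a unique law
$\circ$ of confluent hyperserial field such that
$\ell_\beta\circ\fa=L_\beta\fa$ for all $\beta$ and all $\fa$ in the domain
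of $L_\beta$.
\end{theorem}

\section{The hyperserial skeleton of $\No$}\label{s-skeleton}

\subsection{Defining the hyperlogarithm}

Fix $\beta>1$. In this subsection we assume~\eqref{mono}, and we assume that
$\Mo_\beta$ consists of the simplest elements of the members of some
partition of $\PP$ into convex classes. For $\fa\in\Mo_\beta$, put
\[ I(\fa):=\{\eps\in\No:|\eps|\le1/L_\gamma\fa
\text{ for some }\gamma<\beta\}. \]
Since $L_{\gamma+1}\fa\prec L_\gamma\fa$, this is a convex additive group of
infinitesimals. For the same reason, the condition $x<L_{<\beta}\fa$ on
$x\in\PP$ depends only on the $\asymp$-class of $x$. If $\fa\le\fb$, then
$I(\fa)\supseteq I(\fb)$. The cut in~\eqref{def} is the class $K(\fa)$ of all
$x\in\PP$ such that, for all $\fa'$ and $\fa''$,
\begin{equation}\label{K}
x<L_{<\beta}\fa,\qquad x-L_\beta\fa'>I(\fa'),\qquad L_\beta\fa''-x>I(\fa).
\end{equation}

\begin{proposition}\label{cut}
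The recursion \eqref{def} defines a function $L_\beta:\Mo_\beta\to\PP$ that
satisfies $\mathbf A_\beta$, $\mathbf M_\beta$ and $\mathbf R_\beta$, and
\begin{equation}\label{sep}
\fa<\fb\ \Longrightarrow\ L_\beta\fb-L_\beta\fa>I(\fa).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $L_\beta$ is defined at all $\fa'$ and $\fa''$. One of
$\fa',\fa''$ is a prefix of the other, and~\eqref{K} for the longer one gives
$L_\beta\fa''-L_\beta\fa'>I(\fa')=I(\fa')+I(\fa)$. We also have
$L_\beta\fa'+I(\fa')<L_\gamma\fa'<L_\gamma\fa$ for $\gamma<\beta$, and all
right options in~\eqref{def} exceed $\R$. So the left options lie below the
right options. Thus $L_\beta\fa$ is defined, and it satisfies
$\mathbf A_\beta$.

Let $\fa<\fb$, and let $\fc$ be the simplest number with $\fa\le\fc\le\fb$.
The element of $\Mo_\beta$ in the class of $\fc$ is a prefix of $\fc$ and
lies in the same interval, so $\fc\in\Mo_\beta$. If $\fc=\fa$,
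then~\eqref{K} for $\fb$ gives~\eqref{sep}. Otherwise, \eqref{K} for $\fa$
and for $\fb$ gives $L_\beta\fc-L_\beta\fa>I(\fa)$ and
$L_\beta\fc\le L_\beta\fb$. This proves~\eqref{sep}. The axiom
$\mathbf M_\beta$ follows, since $1/L_\gamma\fa+1/L_\gamma\fb\in I(\fa)$.

By~\eqref{K}, we have $K(\fa)+I(\fa)=K(\fa)$. Delete from $L_\beta\fa$ the
terms whose monomial lies in $I(\fa)$. The resulting truncation is still in
$K(\fa)$ and is a prefix of $L_\beta\fa$, so it equals $L_\beta\fa$. This is
$\mathbf R_\beta$.
\end{proof}

\subsection{Inductive setting}

We prove two statements by induction on $\beta$.

\begin{description}
\item[$\mathbf I_{1,\beta}$] The relation $\sim_\beta$ is an equivalence
relation with convex classes, and it contains $\sim_\rho$ for all
$\rho<\beta$. The simplest elements of its classes are exactly the elements
of $\Mo_\beta$.
\item[$\mathbf I_{2,\beta}$] The function $L_\beta:\Mo_\beta\to\PP$ is well
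defined and satisfies its skeleton axioms.
\end{description}

For $\beta=1$ they hold by~\textbf{N3} and~\textbf{N4}. Let $\beta>1$ and
assume them for all $\rho<\beta$. Each $\lambda_\rho$ is then non-decreasing,
and its fibres are the $\sim_\rho$-classes. In particular, it is constant on
$\asymp$-classes. Therefore
\begin{equation}\label{sim}
s\sim_\beta t\iff
\begin{cases}
\lambda_\rho^ns=\lambda_\rho^nt\text{ for some }n&
\text{if }\beta=\rho\omega,\\
\lambda_\rho s=\lambda_\rho t\text{ for some }\rho<\beta&
\text{if $\beta$ is a limit power}.
\end{cases}
\end{equation}
In the limit case we used that $\lambda_\rho s\asymp\lambda_\rho t$ implies
$s\sim_{\rho\omega}t$. So $\sim_\beta$ is the union of a chain of equivalence
relations with convex classes, and the first sentence of
$\mathbf I_{1,\beta}$ holds. We write $[s]$ for the $\sim_\beta$-class of
$s$; these classes are linearly ordered.

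On $\Mo_\beta$, the map $\lambda_\rho^n$ coincides with the injective map
$L_{\rho n}$. By~\eqref{sim}, each class thus contains at most one element of
$\Mo_\beta$.

\begin{lemma}\label{size}
Let $\rho<\beta$ and $\fa\in\Mo_\rho$.
\begin{itemize}
\item[(a)] For $\gamma<\rho$ we have $L_\gamma\fa\sim_{\rho\omega}\fa$. If
$\rho$ is a limit power, then $L_\gamma\fa\sim_\rho\fa$.
\item[(b)] If $s\sim_\rho\fa$, then $\lambda_\rho s<s$. If moreover $\rho>1$,
then $L_\gamma\fa\le s$ for some $\gamma<\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We pass from $\fa$ to $L_\gamma\fa$ in finitely many steps
$\fc\mapsto L_\theta\fc$, with $\theta<\rho$ and $\fc\in\Mo_{\theta\omega}$.
By $\mathbf{FE}_{\theta\omega}$, such a step lowers the value of
$\lambda_{\theta\omega}$ by $1$, so $L_\theta\fc\sim_{\theta\omega^2}\fc$.
Now $\theta\omega^2\le\rho\omega$, and $\theta\omega^2<\rho$ if $\rho$ is a
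limit power.

(b) We use induction on $\rho$; the case $\rho=1$ follows from~\textbf{N4}.
If $\rho>1$, then~\eqref{sim} for $\rho$ gives $\theta<\rho$ and $n\in\N$
with $\lambda_\theta^n\fa=\lambda_\theta^ns$. Hence
$\lambda_\rho s=L_\rho\fa<L_{\theta n}\fa=\lambda_\theta^ns\le s$.
\end{proof}

\subsection{Confluence}

Suppose that $\beta=\rho\omega$. By~\eqref{sim}, we have $s\sim_\beta t$ if
and only if $\lambda_\rho s\sim_\beta\lambda_\rho t$. By
Lemma~\ref{size}(b), we have $\lambda_\rho^{n+1}s<\lambda_\rho^ns$ for all
$n$. Consequently,
\begin{equation}\label{shift}
[s]<[t]\iff[\lambda_\rho s]<[\lambda_\rho t],
\qquad\text{and}\qquad[\lambda_\rho s]<[s].
\end{equation}

\begin{lemma}\label{key}
Let $\beta=\rho\omega$, and let $\fa$ be the simplest element of $[\fa]$. Let
$C(\fa)$ be the class of all $x\in\PP$ such that
\[ [x]<[\fa],\qquad
[\lambda_\rho b]<[x]\ \ (b\in\fa_L\cap\PP),\qquad
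[x]<[\lambda_\rho b]\ \ (b\in\fa_R). \]
Then $\fa\in\Mo_\rho$ and $[L_\rho\fa]\subseteq C(\fa)$, and $L_\rho\fa$ is
the simplest element of $C(\fa)$.
\end{lemma}

\begin{proof}
The number $\fa$ is also simplest in its $\sim_\rho$-class, so
$\fa\in\Mo_\rho$. No proper prefix of $\fa$ lies in $[\fa]$,
so~\eqref{shift} gives $[L_\rho\fa]\subseteq C(\fa)$. It remains to show that
every $x\in C(\fa)$ lies in the cut that defines $L_\rho\fa$.

Let $\rho>1$. Each non-real left option of $L_\rho\fa$ belongs to
$[\lambda_\rho b]$ for some $b\in\fa_L\cap\PP$. Each right option belongs to
$[\lambda_\rho b]$ for some $b\in\fa_R$ or, by Lemma~\ref{size}(a), to
$[\fa]$. So $x$ lies in the cut.

Let $\rho=1$, and consider~\eqref{log} with $\fm=\fa$. Each $\fm'$ equals $1$
or lies in $\PP$, so $\log\fm'+n<x<\log\fm''-n$. For rational $r>0$, we have
$\lambda_1(s^r)=r\lambda_1s$ and hence $[s^r]=[s]$. It follows that
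$(\fm')^2<\fa$ and $\fa^2<\fm''$, whence
\[ \log\fm''-(\fm''/\fa)^{1/n}<0<x<\fa^{1/(2n)}
<\log\fm'+(\fa/\fm')^{1/n}.\qedhere \]
\end{proof}

\begin{proposition}\label{conf}
The statement $\mathbf I_{1,\beta}$ holds.
\end{proposition}

\begin{proof}
A class contains at most one element of $\Mo_\beta$, so it suffices to show
that its simplest element $\fa$ lies in $\Mo_\beta$. For all $\rho<\beta$,
the number $\fa$ is simplest in its $\sim_\rho$-class, so $\fa\in\Mo_\rho$.
This settles the limit case. If $\beta=\rho\omega$, then Lemma~\ref{key}
shows that $L_\rho\fa$ is again simplest in its $\sim_\beta$-class. By
iteration, $L_\rho^n\fa\in\Mo_\rho$ for all $n$.
\end{proof}

For $\beta=\omega$, this recovers the description of the log-atomic numbers
as simplest representatives, due to Berarducci and
Mantova~\cite[Section~5]{BM}.

\subsection{Functional equation}

Proposition~\ref{cut} now applies, and it gives all of $\mathbf I_{2,\beta}$
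except $\mathbf{FE}_\beta$. Let $\beta=\rho\omega$, and let
$\sigma:\Mo_\beta\to\Mo_\beta$ be the restriction of $L_\rho$. For
$\gamma<\beta$ we have $L_\gamma\sigma\fa=L_{\rho+\gamma}\fa<L_\gamma\fa$. So
$L_{<\beta}\sigma\fa$ is a coinitial subset of $L_{<\beta}\fa$, and
$I(\sigma\fa)=I(\fa)$.

\begin{proposition}\label{fe}
We have $L_\beta\sigma\fa=L_\beta\fa-1$ for all $\fa\in\Mo_\beta$.
\end{proposition}

\begin{proof}
By induction on simplicity, assume the identity at all $\fa'$ and $\fa''$.
Put $u:=L_\beta\sigma\fa$ and $v:=L_\beta\fa-1$. By $\mathbf A_\beta$, both
$u+1$ and $v$ lie below $L_{<\beta}\fa$ and $L_{<\beta}\sigma\fa$.

We first show that $v\sqsubseteq u$. By~\eqref{sep},
\begin{align*}
(u+1)-L_\beta\fa'&=L_\beta\sigma\fa-L_\beta\sigma\fa'>I(\fa'),\\
L_\beta\fa''-(u+1)&=L_\beta\sigma\fa''-L_\beta\sigma\fa>I(\fa).
\end{align*}
So $u+1\in K(\fa)$, whence $L_\beta\fa\sqsubseteq u+1$ and
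$(L_\beta\fa)_L-1<u<(L_\beta\fa)_R-1$. Since also $u<L_\beta\fa$, we get
$v\sqsubseteq u$ from~\textbf{N2}.

To show that $u\sqsubseteq v$, we check that $v\in K(\sigma\fa)$. Let
$\fc\in\Mo_\beta$ be a proper prefix of $\sigma\fa$. By Lemma~\ref{key}, it
violates one of the conditions defining $C(\fa)$. In these conditions we may
replace $b$ by $\fd_\beta b$, which is again a prefix of $\fa$, on the same
side of $\fa$. So one of the following cases occurs.
\begin{itemize}
\item $\fc\ge\fa$. Then $L_\beta\fc-v\ge1>I(\sigma\fa)$.
\item $\fc\ge\sigma\fa''$ for some $\fa''$. Then
$L_\beta\fc-v\ge L_\beta\fa''-L_\beta\fa>I(\fa)=I(\sigma\fa)$.
\item $\fc\le\sigma\fa'$ for some $\fa'$. Then
\[ v-L_\beta\fc=(L_\beta\fa-L_\beta\fa')+(L_\beta\sigma\fa'-L_\beta\fc)
>I(\fc). \]
Indeed, both summands are non-negative. By~\eqref{sep}, the first exceeds
$I(\fc)$ if $\fc=\sigma\fa'$, and the second does so otherwise.
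\end{itemize}
These are the remaining conditions~\eqref{K} for $v\in K(\sigma\fa)$. Thus
$u=v$.
\end{proof}

This completes the induction. Since $\mathbf I_{1,\beta}$ and
$\mathbf I_{2,\beta}$ hold for all $\beta$, the family $(L_\beta)$ is a
confluent hyperserial skeleton.

\section{Hyperexponentials}\label{s-exp}

\subsection{Approximate solutions}

Fix $\beta>1$, and keep the notation $[s]$, $I(\fa)$, $K(\fa)$ and $\sigma$.
Lemma~\ref{size} is now available for every power $\rho$. The next lemma will
let us place an element of $\Mo_\beta$ where we need it.

\begin{lemma}\label{sat}
Assume that for all $\rho<\beta$ and $x\in\PP$ there is an $\fa\in\Mo_\rho$
with $x-L_\rho\fa\preccurlyeq1$.
\begin{itemize}
\item[(a)] For subsets $U<V$ of $\Mo_\beta$, there is a simplest $\fa\in\PP$
such that $[\mathfrak u]<\fa<[\mathfrak v]$ for all $\mathfrak u\in U$ and
$\mathfrak v\in V$. It lies in $\Mo_\beta$. Each $\fa'$ is at most some
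element of $U$, and each $\fa''$ is at least some element of $V$.
\item[(b)] For every number $y>0$ there is a subset $Z_y$ of $\Mo_\beta$ such
that
\[ y<L_{<\beta}\fa\iff Z_y<\fa\qquad(\fa\in\Mo_\beta). \]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Call $X\subseteq\PP$ \emph{thin} if it is a union of $\asymp$-classes of
$\PP$ and is the convex hull of a set $X_0$. If $X$ is thin and $\rho<\beta$,
then $\lambda_\rho^{-1}X$ is thin. Indeed, for $x\in X_0$ choose
$\fa_x\in\Mo_\rho$ with $x-L_\rho\fa_x\preccurlyeq1$, so that
$\fa_x\in\lambda_\rho^{-1}X$. If $\lambda_\rho s\in X$, then there are
$x,y\in X_0$ with $x\le\frac12\lambda_\rho s$ and $2\lambda_\rho s\le y$, and
hence $\fa_x<s<\fa_y$.

Every $\asymp$-class of $\PP$ is thin, so each class
$\{t:\lambda_\rho^nt\asymp\lambda_\rho^ns\}$ is thin. The convex class $[s]$
is a set-indexed union of such classes, so it is thin as well.
By~\textbf{N1}, the conditions in~(a) thus define a non-empty convex class.
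This is a union of $\sim_\beta$-classes, so its simplest element $\fa$ lies
in $\Mo_\beta$. The last claim holds because $\fa'$ and $\fa''$ lie outside
it.

(b) If $y\notin\PP$, take $Z_y=\varnothing$. Let $y\in\PP$. If $\beta$ is a
limit power, then $L_{<\beta}\fa$ is a coinitial subset of $[\fa]$ by
Lemma~\ref{size}, and we take $Z_y=\{\fd_\beta y\}$.

If $\beta=\rho\omega$, then $\sigma$ is bijective: given $\fc\in\Mo_\beta$,
there is an $s$ with $\lambda_\rho s\asymp\fc$, and $\sigma\fd_\beta s=\fc$
by~\eqref{shift}. The strictly decreasing sequence
$\sigma^n\fa=L_{\rho n}\fa$ is coinitial in $L_{<\beta}\fa$. So
$y<L_{<\beta}\fa$ if and only if $\fd_\beta y<\sigma^n\fa$ for all $n$, and
we take $Z_y=\{\sigma^{-n}\fd_\beta y:n\in\N\}$.
\end{proof}

\begin{proposition}\label{cover}
For all $\beta>1$ and $x\in\PP$, there is an $\fa\in\Mo_\beta$ with
$x-L_\beta\fa\in I(\fa)$.
\end{proposition}

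\begin{proof}
We use induction on $\beta$. The hypothesis of Lemma~\ref{sat} holds for
$\rho=1$ by~\textbf{N4}, and for $1<\rho<\beta$ by induction. Suppose that
the claim fails for $x$. Then $\Mo_\beta$ is the union of two classes $A<B$,
namely
\[ A:=\{\fa:x-L_\beta\fa>I(\fa)\},\qquad
B:=\{\fb:L_\beta\fb-x>I(\fb)\}. \]
As $L_\beta$ is injective, the class
$S:=\{\fa\in\Mo_\beta:L_\beta\fa\sqsubseteq x\}$ is a set. Let $Z$ be the
union of the sets $Z_y$ for $y=x$ and for $y=1/(L_\beta\fb-x)$ with
$\fb\in B\cap S$. For $\fc\in\Mo_\beta$, the inequality $Z<\fc$ then means
that
\begin{equation}\label{Z}
x<L_{<\beta}\fc\qquad\text{and}\qquad
L_\beta\fb-x>I(\fc)\quad\text{for all }\fb\in B\cap S.
\end{equation}
Every $\fc\in B$ satisfies~\eqref{Z}. Indeed, $x<L_\beta\fc<L_{<\beta}\fc$.
If $\fb\le\fc$, then $L_\beta\fb-x>I(\fb)\supseteq I(\fc)$, and if $\fb>\fc$,
then $L_\beta\fb-x>L_\beta\fc-x>I(\fc)$. So $Z<B$, that is, $Z\subseteq A$.

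Let $\fa$ be given by Lemma~\ref{sat}(a) for $U=(A\cap S)\cup Z$ and
$V=B\cap S$. Then $\fa\notin S$. On the other hand, $x$ satisfies the three
conditions~\eqref{K}. The second holds because each $\fa'$ lies in $A$. The
first and third follow from~\eqref{Z} for $\fc=\fa$, because each $\fa''$ is
at least some $\fb\in B\cap S$. Hence $L_\beta\fa\sqsubseteq x$ and
$\fa\in S$, a contradiction.
\end{proof}

\subsection{End of the proof}

Theorem~\ref{ext} extends our skeleton to a unique confluent hyperserial
field $(\No,\circ)$. Write $L_\gamma s:=\ell_\gamma\circ s$ for all
$s\in\PP$. By~\textbf{HF2}, this agrees with our earlier notation, and
$L_\gamma$ is the same composite of functions $L_\rho$ as before. The next
proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}
For every power $\beta$, the function $L_\beta:\PP\to\PP$ is bijective.
\end{proposition}

\begin{proof}
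Injectivity is~\textbf{HF4} with $\gamma=0$. We prove surjectivity by
induction on $\beta$. By~\textbf{HF1} and~\textbf{HF2}, we have
$L_1(r\fm)=\log\fm+\log r$ for real $r>0$ and $\fm\in\Mo_1$.
By~\textbf{HF3} and~\textbf{N4}, it follows that $L_1=\log$ on $\PP$, which
settles the case $\beta=1$.

Let $\beta>1$ and $x\in\PP$. By Proposition~\ref{cover}, we can write
$x=L_\beta\fa+\eps$ with $\fa\in\Mo_\beta$ and $|\eps|\le1/L_\gamma\fa$ for
some $\gamma<\beta$. Put
\[ f:=\ell_\beta^{\uparrow(\gamma+1)},\qquad u:=L_{\gamma+1}\fa,\qquad
c_k:=\frac{(\partial^kf)\circ u}{k!}. \]
Then $c_0=L_\beta\fa$. The chain rule and~\eqref{der} give
\[ (\partial f)\circ\ell_{\gamma+1}
=\frac{\partial\ell_\beta}{\partial\ell_{\gamma+1}}
=\prod_{\gamma<\iota<\beta}\ell_\iota^{-1}\succ\ell_\gamma^{-1}. \]
Composing with $\fa$, we obtain $c_1\succ1/L_\gamma\fa\succcurlyeq\eps$.
By~\eqref{der} and~\textbf{HF1}, we also have $c_k\preccurlyeq c_1$ for
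$k\ge1$. Let $\mathfrak G$ be the group generated by the supports of $\eps$
and of all $c_k$. For infinitesimal $\delta\in\R[[\mathfrak G]]$, set
\[ \Phi\delta:=\frac{\eps}{c_1}-\sum_{k\ge2}\frac{c_k}{c_1}\,\delta^k. \]
The sum exists by~\textbf{HF3}, and $\Phi\delta$ is again an infinitesimal of
$\R[[\mathfrak G]]$. For distinct infinitesimals and $k\ge2$, we have
$\delta_1^k-\delta_2^k\prec\delta_1-\delta_2$. So~\textbf{FP} provides a
fixed point $\delta$, and~\textbf{HF3} gives $f\circ(u+\delta)=c_0+\eps=x$.

By the induction hypothesis, $L_{\gamma+1}$ is a composite of surjections.
Choose $s\in\PP$ with $L_{\gamma+1}s=u+\delta$. Then
$L_\beta s=f\circ(L_{\gamma+1}s)=x$.
\end{proof}

\section{The symmetric cut equation}\label{s-sym}

One might hope to simplify matters further by replacing the right options
$L_\beta\fa''-1/L_{<\beta}\fa$ in~\eqref{def} with
$L_\beta\fa''-1/L_{<\beta}\fa''$. Call the resulting cut the \emph{symmetric
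cut}. It is asserted in~\cite[Corollary~7.4]{BH} that its simplest element is
still $L_\beta\fa$, and the authors ask whether it can be used directly as a
definition. For limit powers the assertion fails. (The proof
of~\cite[Lemma~7.3]{BH} uses, in its notation, the equality
$F(z)=E_\alpha\Xi z$ before establishing it.) This has no effect on their
proof of Theorem~\ref{main}.

\begin{proposition}
If $\beta$ is a limit power, then there is an $\fa\in\Mo_\beta$ whose
symmetric cut contains a proper prefix of $L_\beta\fa$.
\end{proposition}

\begin{proof}
By Lemma~\ref{size}, a positive number $\eps$ exceeds $I(\fb)$ if and only if
$1/\eps<[\fb]$. The simplest element $\omega$ of $\PP$ lies in $\Mo_\beta$.
Let $\fe$ be given by Lemma~\ref{sat}(a) for $U=\{\omega\}$ and
$V=\varnothing$. Then $\omega\in K(\fe)$, so $L_\beta\fe=\omega$.

We choose $\omega=\fa_0<\fa_1<\dots<\fe$ in $\Mo_\beta$ with
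$L_\beta\fa_{n+1}>\omega-1/\fa_n$, as follows. By Proposition~\ref{cover},
we have $\omega-1/\fa_n\in L_\beta\fc+I(\fc)$ for some $\fc$. Since
$1/\fa_n>I(\fe)$, we have $\fc<\fe$. Take any $\fa_{n+1}$ strictly between
$\max(\fc,\fa_n)$ and $\fe$.

Let $\fa$ be given by Lemma~\ref{sat}(a) for $U=\{\fa_n:n\in\N\}$ and
$V=\{\fe\}$, and put $x:=\omega-1/\fa$. We have $x<\omega<L_{<\beta}\fa$.
From $\omega-L_\beta\fa'>I(\fa')$ and $1/\fa\in I(\fa')$, we get
$x-L_\beta\fa'>I(\fa')$. From $\fa''\ge\fe$, we get
$L_\beta\fa''-x\ge1/\fa>I(\fa'')$. So $x$ lies in the symmetric cut.

Write $L_\beta\fa=\omega-\eps$. Then $I(\fa)<\eps<1/\fa_n$ for all $n$, so
the monomial $\fn\asymp1/\eps$ satisfies $[\fa_n]<\fn<[\fa]$ for all $n$.
Hence $\fa\sqsubset\fn$, and~\textbf{N3} gives
$1/\fa\sqsubset1/\fn\sqsubseteq\eps$. By~\textbf{N1} and~\textbf{N2}, we
conclude that $x=\omega-1/\fa\sqsubset\omega-\eps=L_\beta\fa$.
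\end{proof}

\section*{Glossary}

\begin{tabular}{ll}
$\PP$ & positive infinite numbers\\
$\Mo_\beta$ & $L_{<\beta}$-atomic numbers\\
$\fa',\ \fa''$ & prefixes of $\fa$ in $\Mo_\beta$, below and above $\fa$\\
$[s],\ \fd_\beta s$ & the $\sim_\beta$-class of $s$, and its simplest element\\
$\lambda_\beta$ & the step function $L_\beta\circ\fd_\beta$\\
$I(\fa)$ & numbers bounded in absolute value by some $1/L_\gamma\fa$,
$\gamma<\beta$\\
$K(\fa)$ & the cut that defines $L_\beta\fa$\\
$\sigma$ & the restriction of $L_\rho$ to $\Mo_{\rho\omega}$
\end{tabular}

\end{document}
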